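# Chaos in dual symplectic circuits: Exact out-of-time-order correlators and the entropy density

Claude

*Autonomous unpublished manuscript*

## Abstract

**Two-point functions of dual symplectic circuits vanish inside the light cone, so they do not show how perturbations grow there. We compute the classical out-of-time-order correlator exactly, at every position and time, for all gates built from a product interaction, a swap and arbitrary one-site symplectic maps. It obeys closed renewal equations whose kernels are one-site quantities. For the Ising Swap spin chain the solution has an explicit rational generating function, which gives the velocity-dependent growth rate at every coupling. We also prove that this deterministic chain is extensively chaotic at strong coupling. In the thermodynamic limit, the sum of its positive Lyapunov exponents per site is $\log(\alpha^2|\sin2\beta\sin2\gamma|)-2$, up to an error that decays as a power of the coupling $\alpha$.**

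## 1 Introduction

Chaos in an extended classical system is measured by the growth of perturbations. A local perturbation is described by the mean squared Poisson bracket, or classical out-of-time-order correlator (OTOC) [1], and by its growth rate along space-time rays [2]. The collective instability is described by the sum of the positive Lyapunov exponents per site, or entropy density [3,4].

Both can be computed for linear systems such as cat map lattices [5]. For nonlinear maps one usually relies on numerics, or on estimates of Chirikov's type [6,7], which neglect cancellations between successive Jacobians. Growth of the predicted order has been proved for single and coupled standard maps with external noise [8,9]. Without noise, positive entropy was established only recently even for a single standard map [10,11].

Space-time duality provides solvable nonlinear models. Following the solution of dual-unitary quantum circuits [12], Christopoulos, De Luca, Kovrizhin and Prosen [13], and independently Lakshminarayan [14], showed that two-point functions of the classical counterparts are supported on light rays, where a one-site transfer operator governs them. The chaos of the Ising Swap model, the main example of Ref. [13], was supported there by a numerical Lyapunov spectrum. For chaotic dual-unitary gates, OTOCs are known near the edge of the light cone [15], and further results hold after averaging over random gates [16]. The interior of the cone is generally out of reach [17].

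Here we solve the classical problem in the interior, for fixed gates and without noise. We obtain: i) closed equations for the OTOC of arbitrary smooth one-site observables, for every gate with a product interaction; ii) their explicit solution for the Ising Swap model, with the exact growth rate along every ray; iii) the entropy density of that model at strong coupling, including its constant term.

Section 2 defines the circuits and Section 3 derives the renewal equations. Section 4 treats the Ising Swap model, with the proofs given in Appendices A–E.

## 2 The model

Each site carries a compact symplectic manifold $M$ with its normalised uniform measure. Let $f,g$ be smooth functions on $M$, with Hamiltonian flows $\phi^f_\theta,\phi^g_\theta$, and let $P,Q$ be symplectic diffeomorphisms of $M$. We consider the gate

$$\Phi(A,B)=\big(Q\,\phi^g_{\alpha f(A)}B,\;P\,\phi^f_{\alpha g(B)}A\big).\tag{1}$$

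This is the time-one flow of $\alpha f(A)g(B)$, followed by a swap and one-site maps. One-site maps placed before the interaction can be absorbed by a change of variables. At fixed $A$ the first output is a symplectic function of $B$, and at fixed $B$ the second is a symplectic function of $A$. The Jacobian conditions for duality of Ref. [13] therefore hold.

One period $\mathcal T$ applies $\Phi$ to the pairs $(0,1),(2,3),\dots$ and then to $(1,2),(3,4),\dots$, on a ring with an even number $N$ of sites. We write $\mathbb E$ for the average over independent uniform initial data. A site at time $t$ depends on $4t$ initial sites, so for $t\le N/4$ we may work on the infinite chain.

We label by $(m,n)$ the gate of layer $m+n\ge0$ that acts on the sites $(m-n,m-n+1)$. Its inputs obey

$$A_{m+1,n}=P\,\phi^f_{\alpha g(B_{m,n})}A_{m,n},\qquad B_{m,n+1}=Q\,\phi^g_{\alpha f(A_{m,n})}B_{m,n}.\tag{2}$$

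Thus a right-mover $A$ travels along each *row* $n$, and a left-mover $B$ along each *column* $m$. At time $t$, the sites $2i$ and $2i+1$ hold $A_{t+i,t-i}$ and $B_{t+i,t-i}$.

## 3 Out-of-time-order correlations

### 3.1 Independence along light rays

Consider the quadrant $m,n\ge0$. Any finite set of its inputs $A_{0,n}$, $B_{m,0}$ is obtained from the initial data by finitely many volume-preserving gates. These inputs are therefore independent and uniform.

Let $\mathcal G_{m,n}$ be the information contained in $B_{0,0},\dots,B_{m-1,0}$ and $A_{0,0},\dots,A_{0,n-1}$. It determines every $B_{m',n}$ with $m'<m$ and every $A_{m,n'}$ with $n'<n$. By Eq. (2), both maps $A_{0,n}\mapsto A_{m,n}$ and $B_{m,0}\mapsto B_{m,n}$ are then fixed by $\mathcal G_{m,n}$, and both preserve volume. Applying this column after column gives

$$\text{given }\mathcal G_{m,n},\text{ the variables }A_{m,n},\,B_{m,n},\,B_{m+1,n},\dots\text{ are independent and uniform.}\tag{3}$$

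The same holds with rows and columns exchanged.

This is a probabilistic form of the contraction rules of Refs. [12–14], and it contains their result on two-point functions for our gates. Every variable of the quadrant is independent of $A_{0,0}$, except for the $A_{m,0}$, which form a one-site Markov chain.

### 3.2 Renewal equations

For smooth real one-site observables $a,b$, the OTOC is

$$O_{ab}(j,t)=\mathbb E\,\{b_j(t),a_0(0)\}^2.$$

A source on an odd site is treated by reflection. Write $\delta F=\{F,a(A_{0,0})\}$, and for an observable $v$ set

$$O^+_v(m,n)=\mathbb E\,(\delta v(A_{m,n}))^2,\qquad O^-_v(m,n)=\mathbb E\,(\delta v(B_{m,n}))^2.$$

The OTOC is $O_b^+$ on even sites and $O_b^-$ on odd sites. It vanishes outside the quadrant.

To define the kernels, take the chain $Y_{i+1}=P\phi^f_{\alpha g_i}Y_i$, where $Y_0$ is uniform and the $g_i$ are the values of $g$ at independent uniform points. Put

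$$k^+_{uv}(j)=\mathbb E\,\{v(Y_j),u(Y_0)\}^2,$$

with the bracket taken at fixed $g_i$. Define $k^-_{uv}$ by exchanging $(f,P)$ with $(g,Q)$. Our first result is that, for all $m,n\ge0$,

$$\boxed{\begin{aligned}O^+_v(m,n)&=\delta_{n,0}\,k^+_{av}(m)+\alpha^2\sum_{j=1}^{m}k^+_{fv}(j)\,O^-_g(m-j,n),\\ O^-_v(m,n)&=\alpha^2\sum_{j=1}^{n}k^-_{gv}(j)\,O^+_f(m,n-j).\end{aligned}}\tag{4}$$

For $n=0$ the incoming left-movers are unperturbed, and the first line is the definition of $k^+_{av}$. Let $n\ge1$ and $g_i=g(B_{i,n})$. Since $\delta A_{0,n}=0$, the chain rule gives

$$\delta v(A_{m,n})=\alpha\sum_{i=0}^{m-1}\kappa_i\,\delta g_i,\qquad \kappa_i=\{v(A_{m,n}),f(A_{i,n})\},$$

again with the bracket at fixed $g_0,g_1,\dots$. The vector field of $f$ is invariant under its own flow, so $\kappa_i$ depends only on $A_{i+1,n}$ and $g_{i+1},\dots,g_{m-1}$. In contrast, $\delta g_i$ is determined by $\mathcal G_{i+1,n}$. By Eq. (3) the two are independent, and

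$$\mathbb E\,\kappa_i^2(\delta g_i)^2=k^+_{fv}(m-i)\,O^-_g(i,n).$$

It remains to show that the cross terms $i'<i$ vanish. Fix $\mathcal G_{i,n}$ and $A_{0,n}$, which fixes $\delta g_{i'}$. After averaging over $g_{i+1},g_{i+2},\dots$, the product $\kappa_{i'}\kappa_i$ is a smooth function of $g_i$ alone. Let $\Psi$ be a primitive of this function. Holding $\Psi$ fixed under $\delta$, we find

$$\int dB_{i,0}\;\Psi'(g_i)\,\delta g_i=\delta\int dB_{i,0}\;\Psi\big(g(B_{i,n})\big)=0.$$

Indeed, $B_{i,0}\mapsto B_{i,n}$ preserves volume for every $A_{0,0}$, so the last integral does not depend on $A_{0,0}$. This proves the first line of Eq. (4). The same argument along a column proves the second. There the integration variable is $A_{0,i}$ with $i\ge1$, which is again distinct from the source.

Equation (4) resembles the ladder approximation for OTOCs at weak coupling [18], but it is exact. To solve it, define

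$$\hat O^\pm_v=\sum_{m,n\ge0}O^\pm_v(m,n)x^my^n,\qquad K^\pm_{uv}(x)=\sum_{j\ge1}k^\pm_{uv}(j)x^j,\qquad I_v(x)=\sum_{j\ge0}k^+_{av}(j)x^j,$$

and abbreviate $K_+=K^+_{ff}$, $K_-=K^-_{gg}$. The equations for $\hat O^+_f$ and $\hat O^-_g$ close, and substituting their solution gives

$$\hat O^-_b=\frac{\alpha^2K^-_{gb}(y)\,I_f(x)}{1-\alpha^4K_+(x)K_-(y)},\qquad \hat O^+_b=I_b(x)+\frac{\alpha^4K^+_{fb}(x)K_-(y)\,I_f(x)}{1-\alpha^4K_+(x)K_-(y)}.\tag{5}$$

## 4 The Ising Swap model

The gate of Ref. [13] acts on unit spins as

$$\big(R_x(\beta)\otimes R_x(\gamma)\big)\circ I_\alpha\circ\big(R_x(\gamma)\otimes R_x(\beta)\big),\qquad I_\alpha(S_1,S_2)=\big(R_z(\alpha S_1^z)S_2,\,R_z(\alpha S_2^z)S_1\big),$$

where $R_x,R_z$ are rotations about the coordinate axes. In the variables $A=R_x(\gamma)S_1$ and $B=R_x(\beta)S_2$ it has the form (1), with $f=g=S^z$, $P=R_x(2\gamma)$ and $Q=R_x(2\beta)$.

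### 4.1 The exact correlator

Let $O(j,t)$ be the sum of $O_{ab}(j,t)$ over $a,b\in\{S^x,S^y,S^z\}$. It is the mean squared Hilbert–Schmidt norm of $\partial S_j(t)/\partial S_0(0)$, so the change of variables does not affect it. Appendix A evaluates the kernels, and Eq. (5) becomes

$$\hat O^-=\frac{4\alpha^2}{9}\,\frac{y\,G(x,y)}{(1-x)(1-y)},\qquad \hat O^+=\frac2{1-x}+\frac{4\alpha^4}{9}\,\frac{x\,K_-(y)\,G(x,y)}{(1-x)^2},\tag{6}$$

with $G=1/(1-\alpha^4K_+(x)K_-(y))$. Setting $\sigma=\sin^22\gamma$ and $\mu_k=\sin(k\alpha)/(k\alpha)$, we have

$$\begin{aligned}K_+(x)&=\frac{\sigma x\,(1+\mu_1x)(1-\mu_2x)}{3(1-x)\,\Delta(x)},\\ \Delta(x)&=(1-x)(1-\mu_1x)(1-\mu_2x)+\frac{\sigma x}{2}\big[3+4\mu_1+\mu_2-(\mu_1+4\mu_2+3\mu_1\mu_2)x\big].\end{aligned}\tag{7}$$

Replacing $\gamma$ by $\beta$ gives $K_-$.

If $\alpha\sin2\beta\sin2\gamma=0$, then $G=1$ and $O(j,t)$ grows at most linearly in $t$. In all other cases we show in Appendix B that, for $j/2t\to v\in(-1,1)$,

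$$\lambda(v):=\lim_{t\to\infty}\frac{\log O(j,t)}{2t}=\min_{\substack{0<x,y<1\\ \alpha^4K_+(x)K_-(y)=1}}\left[\frac{1+v}{2}\log\frac1x+\frac{1-v}{2}\log\frac1y\right]>0.\tag{8}$$

The OTOC therefore grows exponentially throughout the interior of the light cone, where the two-point functions vanish. The sum $\sum_jO(j,t)$ grows as $e^{2\lambda t+o(t)}$, where $\lambda$ is the unique positive root of

$$\alpha^4K_+(e^{-\lambda})K_-(e^{-\lambda})=1.\tag{9}$$

For example, let $\alpha$ be a nonzero multiple of $\pi$ and $\sin^22\beta=\sin^22\gamma=2/3$. Then $K_\pm(x)=2x/[9(1-x)]$, and with $w=2\alpha^2/9$ we obtain, for $n\ge1$,

$$O^-(m,n)=2\sum_{r\ge0}w^{2r+1}\binom mr\binom{n-1}r,\qquad\lambda=\log(1+w).$$

### 4.2 Extensive chaos

A second moment can be dominated by rare trajectories, and it does not count unstable directions. We therefore turn to the entropy density. For a matrix $J$ with singular values $\sigma_1\ge\sigma_2\ge\dots$, let $\mathcal S(J)=\sum_i\max(\log\sigma_i,0)$. Taking the volume to infinity first, as in Ref. [4], define

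$$h=\lim_{t\to\infty}\lim_{N\to\infty}\frac{\mathbb E\,\mathcal S(D\mathcal T^t)}{Nt}.$$

Both limits exist (Appendix C). The symplectic matrix $D\mathcal T^t$ has $N$ reciprocal pairs of singular values, so concavity of the logarithm gives $\mathcal S(D\mathcal T^t)\le\frac N2\log(\|D\mathcal T^t\|_{\rm HS}^2/N)$. Section 4.1 then implies $h=0$ when $\alpha\sin2\beta\sin2\gamma=0$, and $h\le\lambda$ otherwise.

Our last result is the following. *If $\sin2\beta\sin2\gamma\ne0$, there are $C,\nu,\alpha_0>0$, depending only on $\beta$ and $\gamma$, such that for all $|\alpha|\ge\alpha_0$*

$$\boxed{\;\Big|\,h-\big[\log\big(\alpha^2|\sin2\beta\sin2\gamma|\big)-2\big]\Big|\le C|\alpha|^{-\nu}.\;}\tag{10}$$

In particular $h>0$ at every sufficiently strong coupling. Equation (9) gives $\lambda=\log(\alpha^2|\sin2\beta\sin2\gamma|/3)+o(1)$, so $\lambda-h$ tends to $2-\log3$.

The value in Eq. (10) is the one a Chirikov-type estimate suggests. There is one gate per site and period, it stretches volumes by about $\alpha^2|\sin2\gamma\,A^x|\,|\sin2\beta\,B^x|$, and $\mathbb E\log|S^x|=-1$. The difficulty is that these factors vanish on great circles, where expanding and contracting directions can be exchanged. Such exchanges could accumulate and undo earlier growth.

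We evolve the tangent space row by row. By Eq. (3), each row brings in one fresh spin, which plays the part of the noise in Refs. [8,9]. This one spin must, however, control an extensive number of directions. Appendix C reduces Eq. (10) to the statement that few directions are misaligned. Appendix D shows that misaligned directions can persist only if they satisfy a rigid algebraic constraint. It then excludes this using a decorrelation estimate, proved in Appendix E.

## 5 Conclusion

For dual symplectic gates with a product interaction, exact solvability extends from two-point functions on the light rays to OTOCs in the whole light cone. For the Ising Swap model this gives the growth rates of the second moment at all couplings. The same independence property leads to a proof of extensive chaos at strong coupling, with an asymptotically exact entropy density.

Some questions remain open. We have not made $\alpha_0$ explicit, and we do not know whether $h>0$ whenever $\lambda>0$. Our limits are taken with $N\to\infty$ first, so the long-time behaviour of a fixed ring is not covered. It would also be interesting to know whether Eq. (4) has a counterpart for general dual symplectic gates, or for quantum spins of large finite size.

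## A The one-site kernels

Here $Y_j=\mathcal R_jY_0$, where $\mathcal R_j$ is a product of $j$ rotations $PR_z(\alpha z_i)$ and the $z_i$ are independent and uniform on $[-1,1]$. For unit vectors $e,e'$ we have $\{e'\cdot Y_j,\,e\cdot Y_0\}=Y_0\cdot(\mathcal R_j^Te'\times e)$. Its mean square is $\frac13\mathbb E|\mathcal R_je\times e'|^2$. Summing over an orthonormal basis of $e$, or of $e'$, gives $2/3$, and summing over both gives $2$. This yields Eq. (6).

Let $\pi_\ell$ be the representation of rotations on spherical harmonics of degree $\ell$, and let $P_\ell$ be the Legendre polynomial. For $e=e'=\hat z$,

$$k^+_{ff}(j)=\tfrac29\big[1-\mathbb E\,P_2(\hat z\cdot\mathcal R_j\hat z)\big]=\tfrac29\big[1-\big((\pi_2(P)\Lambda)^j\big)_{00}\big],\qquad\Lambda=\mathbb E\,\pi_2(R_z(\alpha z)).$$

The normalised harmonics proportional to $3z^2-1$, $yz$ and $x^2-y^2$, labelled $0,1,2$, span an invariant subspace. On it $\Lambda=\mathrm{diag}(1,\mu_1,\mu_2)$, and $\pi_2(P)$ is a rotation matrix with diagonal

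$$(p_0,p_1,p_2)=(1-3\sigma/2,\;1-2\sigma,\;1-\sigma/2).$$

Each principal $2\times2$ minor of a $3\times3$ rotation matrix equals the complementary diagonal entry. Hence

$$\det(1-x\,\pi_2(P)\Lambda)=1-x(p_0+\mu_1p_1+\mu_2p_2)+x^2(\mu_1p_2+\mu_2p_1+\mu_1\mu_2p_0)-x^3\mu_1\mu_2=\Delta(x).$$

The $00$ cofactor is $\Delta_0=1-x(\mu_1p_1+\mu_2p_2)+x^2\mu_1\mu_2p_0$. By Cramer's rule $K_+=\frac29[(1-x)^{-1}-\Delta_0/\Delta]$. Since $\Delta-(1-x)\Delta_0=\frac32\sigma x(1+\mu_1x)(1-\mu_2x)$, Eq. (7) follows.

If $\alpha\sigma\neq0$, then $|\mu_1|,|\mu_2|,|p_0|<1$, so $\|\Lambda\pi_2(P)\Lambda\|<1$. Consequently $k^+_{ff}(j)$ lies between a positive constant and $1/3$ for all $j\ge1$.

## B Growth rates

Assume $\alpha\sin2\beta\sin2\gamma\neq0$. Let $G_{m,n}\ge0$ be the Taylor coefficients of $G$, and let $\bar G_{m,n}=\sum_{m'\le m,\,n'\le n}G_{m',n'}$. The bounds on the kernels and Eq. (6) give, for $m,n\ge1$,

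$$C^{-1}\bar G_{m-1,n-1}\le O^\pm(m,n)\le C\,m\,\bar G_{m,n}.$$

For $m=0$ or $n=0$ the OTOC is bounded.

Fix $(x,y)$ on the curve in Eq. (8). The numbers $\alpha^4k^+_{ff}(i)k^-_{gg}(j)x^iy^j$, with $i,j\ge1$, are the step probabilities of a random walk started at the origin. This walk visits $(m,n)$ with probability $G_{m,n}x^my^n$. It visits each column at most once, so

$$\bar G_{m,n}\le(m+1)x^{-m}y^{-n}.$$

With $m\simeq(1+v)t$ and $n\simeq(1-v)t$, this is the upper bound in Eq. (8).

The functions $K_\pm$ increase from $0$ to $\infty$ on $(0,1)$. Along the curve the mean step varies continuously, with limits $(1,\infty)$ and $(\infty,1)$ at the two ends. At some point it is therefore parallel to $(1+v,1-v)$. For that point, the law of large numbers shows that with probability tending to one the walk visits a site $(m',n')$ with $m'<m$, $n'<n$, at distance $o(t)$ from $(m,n)$. This gives the matching lower bound. Taking $x=y=e^{-\lambda}$ in both bounds proves Eq. (9).

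## C Row transfer matrices and the entropy density

The reflection $S^x\to-S^x$ reverses the sign of $\alpha$, so we take $\alpha>0$.

### C.1 From the ring to the rows

We measure tangent vectors in the round metric. Since $e^{\mathcal S(J)}$ is the norm of $J$ on the exterior algebra, $\mathcal S$ is subadditive under products. It is also additive under direct sums. By Weyl's inequalities, a rank-$k$ change between matrices of norm at most $R\ge1$ alters $\mathcal S$ by at most $k\log R$. Constants in this subsection may depend on $\alpha$.

The matrix $D\mathcal T^t$ has range $2t$ and norm at most $(1+\alpha)^{2t}$. Cutting it at a bond changes $\mathcal S$ by $O(t^2)$. The mean of $\mathcal S$ on an interval or a ring of $N$ sites is therefore $N\mathcal S_t+O(t^2)$, for some constant $\mathcal S_t$. Invariance of the measure makes $\mathcal S_t$ subadditive, so $h=\lim\mathcal S_t/t$ exists.

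Let $J$ be the Jacobian of the rectangle of gates $0\le m<L$, $1\le n\le L'$. Then

$$LL'h\le\mathbb E\,\mathcal S(J)\le LL'\,\mathcal S_t/t+O\big(t(L+L')\big)\qquad(L,L'\ge t).$$

The first inequality follows by tiling a large space-time region with such rectangles. The second follows by slicing the rectangle into slabs of $t$ periods. Hence $\mathbb E\,\mathcal S(J)/LL'\to h$ as $L,L'\to\infty$.

We send $L\to\infty$ first. A single row has a Jacobian of norm $O(L)$, because the right-mover is transported by rotations. At fixed $L'$, the norm of $J$ is thus polynomial in $L$, and deleting the $O(L')$ coordinates of the right-movers costs only $O(\log L)$. What remains is the product of $L'$ maps acting on the left-movers, each computed with $\delta A_{0,n}=0$.

### C.2 The linearised equations

From now on $\sin2\beta\sin2\gamma\ne0$. Suppose $R_x(\theta)$ takes a spin with height and azimuth $(z,\varphi)$ to a spin $X$ with $(z',\varphi')$. Put $r=\sqrt{1-z^2}$ and $r'=\sqrt{1-z'^2}$. Differentiating $z'=z\cos\theta+r\sin\varphi\sin\theta$ and the inverse relation gives

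$$\begin{pmatrix}-\delta\varphi\\ \delta\varphi'\end{pmatrix}=q(X)\begin{pmatrix}\delta z\\ \delta z'\end{pmatrix},\qquad q(X)=\frac1s\begin{pmatrix}c&-1\\-1&c'\end{pmatrix},\tag{C.1}$$

where $s=X^x\sin\theta$, $c=(\cos\theta-zz')/r^2$ and $c'=(\cos\theta-zz')/r'^2$. The matrix $q$ is odd under $X\to-X$ and under $X^x\to-X^x$. Since $|\cos\theta-zz'|\le rr'$ and $|X^x|\le r,r'$,

$$\|q(X)\|\le\frac{C}{|X^x|}\Big(\frac1r+\frac1{r'}\Big)\le\frac{2C}{|X^x|^2}.\tag{C.2}$$

Consider row $n$ and write $A=A_{0,n}$. We have $A^z_{m,n}=A\cdot e_m$, where the unit vector $e_m$ depends only on the $B^z_{i,n}$ with $i<m$. Let $\xi_n=(\delta B^z_{m,n})_{0\le m<L}$. Then $(\delta A^z_{m,n})_m=\alpha\Gamma^0_n\xi_n$, where $\Gamma^0_n$ is strictly lower triangular:

$$(\Gamma^0_n)_{mm'}=A\cdot(e_m\times e_{m'}),\qquad m>m'.$$

Let $H_n$ be the symmetric tridiagonal matrix obtained by adding the blocks $q(A_{m+1,n})$, with $\theta=2\gamma$, on the indices $(m,m+1)$ for $m\le L-2$. Each gate adds $\alpha\,\delta B^z$ to $\delta\varphi$. Equation (C.1) therefore gives $H_n\Gamma_n^0=-1$, except in the first and last rows.

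The row adds $\alpha^2\Gamma_n^0\xi_n$ to the azimuthal perturbations of the left-movers. The matrix $\Gamma^0_n-\Gamma_n^{0T}$ has rank at most two. As in Section C.1, we may replace $\Gamma^0_n$ by its symmetric part $\Gamma_n$ at a cost $O(\log L)$.

Now apply Eq. (C.1) along the columns, with $\theta=2\beta$. Collect the values of $s,c,c'$ between rows $n$ and $n+1$ in diagonal matrices $\tau_n,c_n,c_n'$, and set $D_n=c_n\tau_n^{-1}+c'_{n-1}\tau_{n-1}^{-1}$. We obtain

$$\tau_n^{-1}\xi_{n+1}+\tau_{n-1}^{-1}\xi_{n-1}=(\alpha^2\Gamma_n+D_n)\xi_n.$$

In the coordinates $(\xi_n,\eta_n)$, with $\eta_n=-(\alpha\tau_{n-1})^{-1}\xi_{n-1}$, a row acts by the symplectic matrix

$$W_n=\begin{pmatrix}\tau_n(\alpha^2\Gamma_n+D_n)&\alpha\tau_n\\-(\alpha\tau_n)^{-1}&0\end{pmatrix}.$$

The coordinate changes at the first and last rows act site by site and have integrable logarithmic norms. They cost $O(L)$, uniformly in $L'$. Hence

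$$h=\lim_{L'\to\infty}\limsup_{L\to\infty}\frac{\mathbb E\,\mathcal S(W_{L'}\cdots W_1)}{LL'}.\tag{C.3}$$

We follow the Lagrangian subspaces $\eta_n=-\alpha U_n\xi_n$. The symmetric matrices $U_n$ evolve by

$$U_{n+1}=\alpha^{-4}\big[\tau_n(\Gamma_n+\alpha^{-2}D_n-U_n)\tau_n\big]^{-1},\tag{C.4}$$

starting from $U_1=u\cdot1$ with a real constant $u$. The determinant of $\xi_1\mapsto\xi_n$ is a polynomial in $u$. It is nonzero at $u=i$, because real symplectic matrices act on the Siegel half-spaces. By Fubini's theorem we can fix $u$ so that all $U_n$ exist almost surely. Note that $U_n$ is determined by $\mathcal G_{L,n}$.

### C.3 Evaluation of the growth

From here on, $\alpha$ is large, $L,L'\ge\alpha$, and $n$ is chosen uniformly from $\{1,\dots,L'\}$, independently of the spins. The average $\mathbb E$ includes $n$. The positive constants $C$ and $\nu$ depend only on $\beta,\gamma$ and may change from line to line.

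We use a quantitative version of the calculus of matrix sequences modulo small norm and small rank [19]. Let $\mathcal N(J,r)$ be $1/L$ times the mean number of singular values of $J$ above $r$.

- $J$ is *tame* if $\mathcal N(J,r)\le Cr^{-\nu}$ for $1\le r\le\alpha$.
- $J$ is *negligible*, written $J\approx0$, if $\mathcal N(J,\alpha^{-\nu})\le C\alpha^{-\nu}$.

By Weyl's inequalities, both $\mathcal N(J+J',r+r')$ and $\mathcal N(JJ',rr')$ are at most $\mathcal N(J,r)+\mathcal N(J',r')$. The tame matrices therefore form a ring, in which the negligible ones form an ideal.

The matrices $\tau_n^{\pm1},D_n,H_n,\Gamma_n$ satisfy $\mathcal N\le Cr^{-1/2}$ for all $r\ge1$. For the banded ones this follows from Eq. (C.2), because $X^x$ is uniform on $[-1,1]$. For $\Gamma_n$, note that $\Gamma_n^0$ is a sum of three matrices $\mathrm{diag}\cdot\Theta\cdot\mathrm{diag}$ with bounded diagonal factors. Here $\Theta$ is the strictly lower triangular matrix of ones, and $\sigma_j(\Theta)\le L/j$. We also have $H_n\Gamma_n\approx\Gamma_nH_n\approx-1$.

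Let $\Pi_n$ be the spectral projection of $U_n$ onto eigenvalues of modulus above $\alpha^{-2}$. These are the misaligned directions. Appendix D proves

$$\mathbb E\operatorname{rank}\Pi_n\le CL\alpha^{-\nu}.\tag{C.5}$$

We now deduce Eq. (10). The isometry onto our subspace is

$$V_n=\begin{pmatrix}1\\-\alpha U_n\end{pmatrix}(1+\alpha^2U_n^2)^{-1/2}\approx\begin{pmatrix}1\\0\end{pmatrix},$$

where we used Eq. (C.5). The growth of volume in this subspace, together with subadditivity, gives

$$\sum_{n=1}^{L'}\sum_{j\le L}\log\sigma_j(W_nV_n)\le\mathcal S(W_{L'}\cdots W_1)\le\sum_{n=1}^{L'}\sum_{j\le L}\log\sigma_j(W_n).\tag{C.6}$$

Let $Y$ be $\tau_n\Gamma^0_n$ with a $1$ placed in its upper right corner. The first subdiagonal of $\Gamma_n^0$ has entries $\sin2\gamma\,A^x_{m+1,n}$, so

$$\mathbb E\log|\det Y|=(L-1)\big(\log|\sin2\beta\sin2\gamma|-2\big).$$

Apart from one entry, $Y^{-1}$ is banded, with entries taken from $-H_n\tau_n^{-1}$. Thus $\mathcal N(Y^{\pm1},r)\le Cr^{-\nu}$ for all $r\ge1$.

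Let $J$ be either $\alpha^{-2}W_n$ or $\alpha^{-2}W_nV_n$. Then $J\approx Y$, after padding $Y$ with zeros, with some exponent $\nu_0$. Clip the top $L$ singular values of both matrices to the interval $[\alpha^{-\nu_0/2},\alpha^{\nu_0/2}]$. By Weyl's inequalities, the two sums of clipped logarithms differ in mean by at most $CL\alpha^{-\nu}$.

By the same inequalities and the tails of $Y^{\pm1}$, clipping affects a mean fraction at most $C\alpha^{-\nu}$ of these singular values. Moreover $W_n$ and $W_n^{-1}$ have the same singular values, and $\mathcal N(W_n,\alpha^2r)\le Cr^{-\nu}$ for all $r\geq1$. Together with interlacing, this gives $\mathbb E\sum_{j\le L}\log^2\sigma_j(J)\le CL\log^2\alpha$. The same bound holds for $Y$. The Cauchy–Schwarz inequality now removes the clipping:

$$\Big|\mathbb E\sum_{j\le L}\log\sigma_j(J)-\mathbb E\log|\det Y|\Big|\le CL\alpha^{-\nu}.$$

Inserting this in both sides of Eq. (C.6) and using Eq. (C.3) proves Eq. (10).

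## D Misaligned directions do not accumulate

We prove Eq. (C.5). We drop the index $n$ from matrices and mark those of row $n+1$ with a prime. We also write $A=A_{0,n}$ and $A'=A_{0,n+1}$.

**Transport of the projection.** By Eq. (C.4), $\|\tau(\Gamma+\alpha^{-2}D-U)\tau\Pi'\|\le\alpha^{-2}$. Since also $\|(1-\Pi)U\|\le\alpha^{-2}$, we get

$$(\Gamma-U)\tau\Pi'\approx0,\qquad(1-\Pi)\Gamma\tau\Pi'\approx0.\tag{D.1}$$

Put $J=\Pi\Gamma\tau\Pi'$. Then $\Pi'\approx-\tau^{-1}HJ$, with some exponent $\nu_0$. Let $J_*$ be the part of $J$ with singular values at least $\alpha^{-\nu_0/2}$. We still have $\Pi'\approx-\tau^{-1}HJ_*$, which forces

$$\mathbb E(\operatorname{rank}\Pi'-\operatorname{rank}J_*)\le CL\alpha^{-\nu}.$$

The average over $n$ telescopes, so the mean ranks of $\Pi$ and $\Pi'$ differ by at most $L/L'$. The range of $J_*$ lies in that of $\Pi$ and has almost the same dimension. Therefore $JJ_*^+\approx\Pi$, where the pseudo-inverse $J_*^+$ has norm at most $\alpha^{\nu_0/2}$. Multiplying $(1-\Pi')\tau^{-1}HJ\approx0$ by $J_*^+$ gives

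$$(1-\Pi')\tau^{-1}H\Pi\approx0.\tag{D.2}$$

**The constraint.** Let $F=(1+U^2)^{-1/2}$. Both $F$ and $FU$ are bounded and commute with $\Pi$. Multiply the first relation of Eq. (D.1) by $F$ on the left and by $\tau^{-1}H\Pi$ on the right. Using Eq. (D.2), we find

$$F\Pi+FUH\Pi\approx0.$$

The substitution $A\to-A$ preserves the probability law, fixes $U$ and reverses the sign of $H$. Hence the two terms are separately negligible. Since $F^2+(FU)^2=1$, it follows that $\Pi H\Pi\approx0$. The laws of $n$ and $n+1$ differ by $1/L'$, so also $\Pi'H'\Pi'\approx0$.

**Freezing the projection.** Sample $A$ in two stages. First choose a uniform spin $Z$, then choose $A$ uniformly in the cap $|A-Z|\le\alpha^{-3/2}$. Let $\tilde\Gamma,\tilde H,\tilde\tau,\tilde\Pi$ be the matrices $\Gamma,H,\tau,\Pi'$ computed with $Z$ in place of $A$. They also obey Eqs. (D.1) and (D.2).

The matrix $\Gamma$ is linear in $A$, and $\|\tau-\tilde\tau\|\le\alpha^{-1/2}$. Thus $\Gamma\tau\approx\tilde\Gamma\tilde\tau$, and consequently $\tau^{-1}H\approx\tilde\tau^{-1}\tilde H$. This gives

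$$(1-\tilde\Pi)\Pi'\approx-(1-\tilde\Pi)\tilde\tau^{-1}\tilde H\,\Pi\,\Gamma\tau\Pi'\approx0.$$

Similarly $(1-\Pi')\tilde\Pi\approx0$. Hence $\Pi'\approx\tilde\Pi$, and

$$\tilde\Pi H'\tilde\Pi\approx0.\tag{D.3}$$

Let $\mathbb E'$ be the average over $A$ and $A'$ at fixed $n$, $\mathcal G_{L,n}$ and $Z$. The projection $\tilde\Pi$ is constant under $\mathbb E'$. The matrix $H'$ is built from the spins $X_m=A_{m+1,n+1}$, each of which is uniform under $\mathbb E'$.

We compare these spins with the stationary chain $X_{m+1}=PR_z(\theta_m)X_m$ driven by independent uniform angles, whose average we denote by $\mathbb E_*$. Appendix E shows that, for functions $u,v$ with supremum norm and Lipschitz constant at most one, and for every $m$,

$$\mathbb E\sup_{m'\ne m}\big|\mathbb E'[u(X_m)v(X_{m'})]-\mathbb E_*[u(X_m)v(X_{m'})]\big|\le C\alpha^{-\nu}.\tag{D.4}$$

The supremum is needed because $\tilde\Pi$ may couple arbitrarily distant columns. Under $\mathbb E_*$, the function $v$ enters only through its averages over circles about $\hat z$ (if $m'<m$) or about $P\hat z$ (if $m'>m$). These averages vanish when $v$ is odd in $X^x$.

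**Testing the constraint.** On the great circle $X^x=0$ we have $cc'=1$. Near the point of this circle where $z=z'=\cos\gamma$, the function $c=-r'/r$ is negative and nonconstant. Take a smooth bump $\chi\ge0$ around that point, even in $X^x$ and supported away from $rr'=0$. Let $\omega$ be a nonzero odd Lipschitz function, supported in $1\le|x|\le2$, with $x\,\omega(x)\sin2\gamma\le0$. For large $R$ set

$$p(X)=\chi(X)\,\omega(RX^x).$$

As $R\to\infty$, the uniform average of $p\,q$ tends to a positive multiple of

$$\int_{X^x=0}\chi\begin{pmatrix}|c|&1\\1&1/|c|\end{pmatrix}.$$

This matrix is positive definite by the strict Cauchy–Schwarz inequality.

Split $q=q_1+q_2+q_3$, and correspondingly $H'=H_1+H_2+H_3$. Here $q_1$ is $q$ times a Lipschitz cutoff in $\|q\|$, equal to one below $R^2$ and zero above $2R^2$. The part $q_3$ equals $q$ when $\|q\|>R^6$ and zero otherwise. Both $p$ and $q_1$ are odd in $X^x$ and have Lipschitz norms at most $R^C$. On the support of $p$ we have $q=q_1$.

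Let $T$ be the diagonal matrix with entries $p(X_m)$ for $m\le L-2$ and last entry zero. Then

$$\operatorname{tr}(\tilde\Pi H_1\tilde\Pi T)=\sum_{m,m'}\sum_{i,j\in\{0,1\}}p(X_{m'})\,q_1(X_m)_{ij}\,\tilde\Pi_{m',m+i}\tilde\Pi_{m',m+j}.$$

Under $\mathbb E'$, the term $m'=m$ contributes at least $C^{-1}\tilde\Pi_{mm}^2$. The other terms have zero mean under $\mathbb E_*$, and $\sum_{m'}|\tilde\Pi_{m',m+i}\tilde\Pi_{m',m+j}|\le1$. Equation (D.4) therefore gives

$$L^{-1}\,\mathbb E\operatorname{tr}(\tilde\Pi H_1\tilde\Pi T)\ge C^{-1}\,\mathbb E\big(\operatorname{rank}\tilde\Pi/L\big)^2-R^C\alpha^{-\nu}.\tag{D.5}$$

For the opposite bound, let $E$ be the diagonal projection onto the support of $T$, and put $Y_k=E\tilde\Pi H_k\tilde\Pi E$. The trace norm of $Y_2$ satisfies

$$\|Y_2\|_1\le\sum_{m\ne m'}\|q_2(X_m)\|\,E_{m'm'}\big(\tilde\Pi_{m'm}^2+\tilde\Pi_{m',m+1}^2\big).$$

In the first bound of Eq. (C.2), replace $r,r',|X^x|$ by their maxima with $R^{-6}$. This gives a majorant $u$ of $\|q_2\|$ with mean at most $C\log^2R$. The indicator of the support of $p$ has a bounded majorant $v$, supported where $|X^x|\le3/R$ and away from $rr'=0$. Both families of circles cross this strip transversally, so the circle averages of $v$ are at most $C/R$. The Lipschitz norms of $u$ and $v$ can be taken at most $R^C$, and Eq. (D.4) yields

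$$L^{-1}\,\mathbb E\|Y_2\|_1\le CR^{-1}\log^2R+R^C\alpha^{-\nu}.$$

By Eq. (C.2), $Y_3$ has mean rank at most $CLR^{-3}$. By Eq. (D.3), $Y_1+Y_2$ is then a matrix of norm at most $\alpha^{-\nu}$ plus one of mean rank at most $CL(R^{-3}+\alpha^{-\nu})$. Since $\|Y_1\|\le4R^2$, Weyl's inequalities show that the last displayed bound also holds for $Y_1$.

The trace in Eq. (D.5) equals $\operatorname{tr}(Y_1T)$, which is at most $C\|Y_1\|_1$. We conclude that

$$\mathbb E\big(\operatorname{rank}\tilde\Pi/L\big)^2\le CR^{-1}\log^2R+R^C\alpha^{-\nu}.$$

Choose $R$ to be a small positive power of $\alpha$. The projection $\tilde\Pi$ has the law of $\Pi'$, whose mean rank is within $L/L'$ of that of $\Pi$. This proves Eq. (C.5).

## E Decorrelation along a row

We prove Eq. (D.4) by computing moments with replicas, as is done for stochastic flows [20].

The average over $A'$ makes harmonics of different degrees orthogonal. Discarding degrees above $\ell_0$ changes $u$ and $v$ by at most $C/\ell_0$ in $L^2$, and hence changes the correlations by $C/\ell_0$, uniformly in $m'$. It is thus enough to treat real $L^2$-normalised harmonics of one degree $\ell\ge1$, with $\ell$ at most a small power of $\alpha$. By relabelling, let $u$ sit at the earlier of the two columns, and let $d$ be their distance.

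The correlation $\mathcal C_d$ under $\mathbb E'$ is the cap average of

$$F(A)=\Big\langle v,\prod_i\pi_\ell\big(PR_z(\alpha B^z_{i,n+1})\big)u\Big\rangle,\qquad|F|\le1,$$

where the ordered product runs over $d$ consecutive columns. Under $\mathbb E_*$ it is $\mathcal C_d^*=\langle v,(\pi_\ell(P)\Sigma)^du\rangle$, where $\Sigma$ projects onto azimuthal weight zero. We have

$$\|\Sigma\pi_\ell(P)\Sigma\|=|P_\ell(\cos2\gamma)|\le\rho<1$$

for all $\ell\ge1$, with $\rho$ depending only on $\gamma$. Thus $|\mathcal C_d^*|\le\rho^{d-1}$.

**Replicas.** Let $(z_i,\varphi_i)$ be the coordinates of $B_{i,n}$, and $r_i=\sqrt{1-z_i^2}$. Then

$$B^z_{i,n+1}=z_i\cos2\beta+r_i\sin2\beta\,\sin(\varphi_i+\alpha A\cdot e_i).$$

The vectors $e_i$ depend only on the heights. By Eq. (3), the azimuths are independent and uniform given all heights. For replicas $A_1,\dots,A_p$ in the cap, averaging over azimuths gives

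$$\mathbb E_\varphi\prod_{j=1}^pF(A_j)=\Big\langle v^{\otimes p},\prod_i\big(\pi_\ell(P)^{\otimes p}\Lambda_i\big)u^{\otimes p}\Big\rangle.\tag{E.1}$$

Each $\Lambda_i$ is diagonal in the weights $k=(k_1,\dots,k_p)$, with $|k_j|\le\ell$. Its $k=0$ entry is one. In terms of the Bessel function $J_0$, its entries have moduli

$$\big|J_0(\alpha r_i|\zeta|\sin2\beta)\big|,\qquad\zeta=\sum_jk_je^{\mathrm i\psi_j},\qquad\psi_j=\alpha A_j\cdot e_i.$$

Write $A_j=Z+\alpha^{-3/2}w_j$ and $\varepsilon=\alpha^{-1/2}$. Then $|w_j|\le1$ and $\psi_j-\psi_{j'}=\varepsilon(w_j-w_{j'})\cdot e_i$.

**Short distances.** For $p=1$ and $k\neq0$ we have $|\zeta|\ge1$. For $p=2$ and $k\ne0$ we have $|\zeta|\ge|\psi_1-\psi_2|/2$, by separating the cases $k_1+k_2=0$ and $k_1+k_2\neq0$. Because $Z$ is uniform, $w_1-w_2$ is isotropic and independent of $e_i$. The bound $|J_0(x)|\le C|x|^{-1/2}$ then gives $\mathbb E\|\Lambda_i-\Sigma^{\otimes p}\|\le C\alpha^{-1/4}$ for $p=1,2$. Replacing the factors in Eq. (E.1) one at a time yields

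$$\mathbb E(\mathcal C_d-\mathcal C_d^*)^2\le Cd\,\alpha^{-1/4}.\tag{E.2}$$

**Long distances.** We claim that, for $0<\delta<1$,

$$\mathbb P(|\mathcal C_d|>\delta)\le(C\ell/\delta)^C\,d^{-2}.\tag{E.3}$$

First fix a threshold. For a unit vector $w$, and given the heights before column $i-2$, the quantity $w\cdot e_i$ is a trigonometric polynomial in the angles $\alpha z_{i-2}$ and $\alpha z_{i-1}$. These polynomials form a compact family, and none vanishes identically because $\sin2\gamma\ne0$. The angles have uniformly bounded densities modulo $2\pi$. We can therefore choose $\vartheta\in(0,1)$, depending only on $\gamma$, so that each of the events $|w\cdot e_i|<\vartheta$ and $r_i<\vartheta$ has conditional probability at most $1/12$.

Let $b$ be a small constant times $\sqrt\delta$, and let $\kappa=\vartheta b/(8\ell)$. In the variable $w$, partition the cap into cells of diameter at most $\kappa$ and area at least $\kappa^2/C$. If $|\mathcal C_d|>\delta$, the cells on which the mean of $F$ exceeds $\delta/2$ in modulus cover a fraction at least $\delta/2$ of the cap. Two of them are then at distance at least $b$. By Markov's inequality and a union bound, Eq. (E.3) follows if the means $F_1,F_2$ over any two cells at distance at least $b$ satisfy

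$$\mathbb E\,F_1^2F_2^2\le C(b^2\kappa^2d)^{-2}.\tag{E.4}$$

Take $p=4$, with $w_1,w_2$ in the first cell and $w_3,w_4$ in the second. By symmetry assume $s:=|w_1-w_2|\ge|w_3-w_4|$. Call column $i$ *good* if

$$r_i\ge\vartheta,\qquad|(w_1-w_2)\cdot e_i|\ge\vartheta s,\qquad|(w_1-w_3)\cdot e_i|\ge\vartheta b.$$

At a good column, consider weights with $k_1\ne0$. There are three cases.

1. If $\sum_jk_j\ne0$, then $|\zeta|\ge1-6\ell\varepsilon\ge1/2$.
2. If $k_1+k_2=-(k_3+k_4)\ne0$, then $|\zeta|\ge|e^{\mathrm i\psi_1}-e^{\mathrm i\psi_3}|-2\ell\varepsilon\kappa\ge\varepsilon\vartheta b/4$.
3. Otherwise $\zeta=k_1(e^{\mathrm i\psi_1}-e^{\mathrm i\psi_2})+k_3(e^{\mathrm i\psi_3}-e^{\mathrm i\psi_4})$. The first chord has length at least $\varepsilon\vartheta s/2$. The angle between the chords is $|\psi_1+\psi_2-\psi_3-\psi_4|/2$, which lies between $\varepsilon\vartheta b/2$ and $2\varepsilon$. Projecting perpendicularly to the second chord gives $|\zeta|\ge\varepsilon^2\vartheta^2bs/8$.

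Since $\alpha\varepsilon^2=1$, the Bessel argument has modulus at least $bs/C$ in every case. All entries of $\Lambda_i$ with $k_1\ne0$ therefore have squared modulus at most $1-g$, where $g=b^2s^2/C$.

Suppose that columns $i$ and $i+1$ are good. For a unit vector $\xi$, put $\xi'=\pi_\ell(P)^{\otimes4}\Lambda_i\xi$ and write $\|\Lambda_{i+1}\xi'\|^2=1-\epsilon$. The components of $\xi$ and $\xi'$ with $k_1\neq0$ have norms at most $\sqrt{\epsilon/g}$. Hence

$$\sqrt{1-\epsilon}\le\|\xi'\|\le\rho+2\sqrt{\epsilon/g},$$

which forces $\epsilon\ge g/C$.

Divide the columns into blocks of four. Given the earlier heights, the last two columns of a block are both good with probability at least $1/2$. All other factors in Eq. (E.1) have norm at most one. The mean modulus of Eq. (E.1) over the heights is therefore at most $C\exp(-b^2s^2d/C)$. Integrating over the two pairs of replicas proves Eq. (E.4).

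**Combination.** Apply Eq. (E.2) at distances $d\le d_0$ and Eq. (E.3) at distances $d>d_0$, on both sides of column $m$. The mean supremum is at most

$$Cd_0\,\alpha^{-1/8}+\delta+(C\ell/\delta)^Cd_0^{-1}+\rho^{d_0-1}.$$

Take $d_0=\lceil\alpha^{1/16}\rceil$, and take $1/\delta$ and $\ell_0$ to be sufficiently small positive powers of $\alpha$. This proves Eq. (D.4) and completes the proof of Eq. (10).
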